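\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{\mathbf{p}}

\title[Spectral and quantum curves from one identity]{The spectral curve and the Schr\"odinger equation of $q$-double $r$-spin Hurwitz numbers from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mulase, Shadrin and Spitz that determines the spectral curve and the quantum curve of $q$-double $r$-spin Hurwitz numbers. Both curves are read off from one eigenvalue equation for the factors of a semi-infinite wedge product. No Hurwitz number is evaluated, and the proof needs no Schur functions, $\E$-operator calculus, Lagrange inversion or genus expansion.
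\end{abstract}

\maketitle

\section{Introduction and the main results}

This note simplifies the proof of the main theorem of Mulase, Shadrin and Spitz~\cite{MSS}. That theorem has two parts, the spectral curves of Table~\ref{tab:spectral} and the quantum curves of Table~\ref{tab:quantum}, which were established by independent computations. We deduce both, for all $q,r\geq 1$, from the single identity~\eqref{eq:eigen}. The only fact about the infinite wedge space that we quote is the Heisenberg relation.

\subsection{Generalized Hurwitz numbers}

The \emph{$q$-double $r$-spin Hurwitz number} $h^{r,q}_{g,\mu}$ counts connected genus $g$ coverings of $\mathbb{P}^1$ with profile $\mu$ over one point, profile $(q,\dots,q)$ over a second point, and a completed $(r+1)$-cycle at each remaining branch point~\cite{OP,SSZ}. The cases $r=1$ and $q=1$ are the \emph{$q$-double} and the \emph{$r$-spin} numbers. As in~\cite{MSS}, we take their expression in the infinite wedge space as the definition. They are collected in a partition function $Z(\pp;\lambda)$, where $\pp=(p_1,p_2,\dots)$, and those with $g=0$ and one part form a series $F_{0,1}(\pp)$. The \emph{principal specialization} $p_k\mapsto x^k$ of these series is written $Z(x;\lambda)$ and $F_{0,1}(x)$.

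\subsection{Spectral curves}

Following~\cite{DMSS}, the spectral curve is defined by $\mathrm{d}F_{0,1}(x)=y\,\mathrm{d}x/x$. The first part of the theorem says that this series $y$ converges near $x=0$ and satisfies
\begin{equation}\label{eq:curve}
y=x^qe^{qy^r}.
\end{equation}
This is Theorem~\ref{thm:spectral} below. That the curve governs all genera through topological recursion is a different statement, left as a conjecture in~\cite{MSS} and proved in~\cite{DKPS}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
$q$-double & $x=y^{1/q}e^{-y}$\\ \hline
$r$-spin & $x=ye^{-y^r}$\\ \hline
$q$-double $r$-spin & $x=y^{1/q}e^{-y^r}$\\ \hline
\end{tabular}
\medskip
\caption{Spectral curves.}\label{tab:spectral}
\end{table}

In~\cite{MSS} the coefficients of $F_{0,1}$ are evaluated by commuting the $\E$-operators of~\cite{OP}. The series is then summed with a formula for powers of the Lambert function, which is a case of Lagrange inversion. Another operator evaluation is given in~\cite[Section~5.1]{KLPS}. Recently Hahn and Kramer~\cite{HK} obtained the curve, in greater generality, from a recursion for tropical covers and from a Hamiltonian flow attached to the cut-and-join operator.

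\subsection{Schr\"odinger equations}

Let $\hat x$ be multiplication by $x$, and put
\[
D=x\frac{\mathrm{d}}{\mathrm{d}x},\qquad \hat y=\lambda D .
\]
The second part of the theorem says that the operators of Table~\ref{tab:quantum} annihilate $Z(x;\lambda)$ and dequantize to the curves of Table~\ref{tab:spectral}. This is Theorem~\ref{thm:quantum}. The last row is the operator of~\cite[Section~5]{MSS}; the table in the arXiv version of that paper misprints the exponent $r-i$ as $r-1$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c||c|}
\hline
$q$-double &
$\hat y-\bigl(e^{\frac{q-1}{2}\hat y}\,\hat x\,e^{-\frac{q-1}{2}\hat y}\bigr)^q e^{q\hat y}$\\ \hline
$r$-spin &
$\hat y-\hat x^{3/2}\exp\bigl(\frac{1}{r+1}\sum_{i=0}^r\hat x^{-1}\hat y^i\hat x\hat y^{r-i}\bigr)\hat x^{-1/2}$\\ \hline
$q$-double $r$-spin &
$\hat y-\hat x^{q+1/2}\exp\bigl(\frac{q}{r+1}\sum_{i=0}^r\hat x^{-q}\hat y^i\hat x^q\hat y^{r-i}\bigr)\hat x^{-1/2}$\\ \hline
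\end{tabular}
\medskip
\caption{Quantum curves.}\label{tab:quantum}
\end{table}

The case $q=r=1$ is due to Zhou~\cite{Zhou}. The proof in~\cite{MSS} expands $Z$ in Schur functions and compares consecutive coefficients of the specialization. The shortest method known to us is that of Kac--Schwarz operators~\cite{Ale,ALS}. There the principal specialization is the first factor of a wedge product (Sato's formula for the Baker function, see~\cite{SW}), and its equation is found by conjugation. We use this method and claim no novelty for it. In particular, \eqref{eq:eigen} is the analogue for completed cycles of equations in~\cite[Section~2.2]{ALS} and~\cite[Proposition~4.3]{ACEH}. We prove directly the little that we need of it.

\subsection{The simplification}

Our point is that the same identity also proves~\eqref{eq:curve}, so that the separate computation of $F_{0,1}$ can be dropped, together with the tools behind it.

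It has been remarked that a quantum curve determines the $(0,1)$ term; see~\cite[Section~1.2]{ALS} and~\cite[Remark~18]{DK}. The usual WKB argument for this presupposes the genus expansion, in the form $\log Z=\lambda^{-1}F_{0,1}+O(1)$. For completed cycles this estimate is not visible in the definition, and one takes it from the $\E$-operator calculus or from geometry. We argue in the opposite direction. Starting from the solution $y$ of~\eqref{eq:curve}, we divide \emph{every} factor of the wedge product by $\exp(\lambda^{-1}\int y\,\mathrm{d}x/x)$ and see from~\eqref{eq:eigen} that no pole in $\lambda$ remains. The estimate and the value of $F_{0,1}$ then come out together. We have not found this step in the literature. It is close in spirit to the quasi-classical analysis of Takasaki and Takebe~\cite{TT}, and to Takasaki's derivation of the Lambert curve from string equations~\cite{Tak}.

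\subsection{Organization of the paper}

Section~\ref{sec:wedge} sets up the infinite wedge space. Section~\ref{sec:main} proves both parts of the theorem for arbitrary $q$ and $r$. Section~\ref{sec:special} specializes them to the first two rows of the tables.

\section{Infinite-wedge space}\label{sec:wedge}

We write $x^n$, $n\in\mathbb{Z}$, for the basis vector denoted by $\underline{n-1/2}$ in~\cite{MSS}. Scalars lie in $K=\C((\lambda))$, to which we once adjoin a variable $t$.

\begin{definition}
The \emph{infinite wedge space} consists of the possibly infinite linear combinations of the vectors
\[
v_\sigma=x^{\sigma_1}\wedge x^{\sigma_2-1}\wedge x^{\sigma_3-2}\wedge\cdots ,
\]
where $\sigma$ is a partition. We declare the $v_\sigma$ orthonormal, put $|0\rangle=v_\emptyset$, and let $\langle0|$ be the dual covector.

For $k>0$, the operator $\alpha_{-k}$ is multiplication by $x^k$, extended to wedge products by the Leibniz rule, and $\alpha_k$ is its adjoint. The operator $\F$ is given by
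\begin{equation}\label{eq:F}
\F v_\sigma=\sum_{j\geq0}\bigl(f(\sigma_{j+1}-j)-f(-j)\bigr)v_\sigma,
\qquad
f(n)=\lambda^r\,\frac{(n-\frac12)^{r+1}}{r+1}.
\end{equation}
\end{definition}

In the notation of~\cite{MSS}, $\F$ is $\lambda^r r!\,[w^{r+1}]\tilde\E_0(w)$. Put
\[
\langle\pp|=\langle0|\exp\Bigl(\sum_{k\geq1}\frac{p_k\alpha_k}{k}\Bigr).
\]
Since $\alpha_{-k}$ raises $|\sigma|$ by $k$, the value of $\langle\pp|$ on $v_\sigma$ is a polynomial in $\C[\pp]$, homogeneous of degree $|\sigma|$ for $\deg p_k=k$. The Heisenberg relation $[\alpha_k,\alpha_l]=k\delta_{k+l,0}$ (see~\cite{KR}) and $\langle0|\alpha_{-k}=0$ give
\begin{equation}\label{eq:heis}
\langle\pp|\,\alpha_{-k}=p_k\langle\pp| \qquad (k>0).
\end{equation}

Series $\phi_j\in x^{-j}(1+xK[[x]])$, $j\geq0$, have a wedge product
\begin{equation}\label{eq:minors}
\bigwedge_j\phi_j=\phi_0\wedge\phi_1\wedge\cdots
=\sum_\sigma\det\bigl([x^{\sigma_{i+1}-i}]\phi_j\bigr)_{0\leq i,j<N}\;v_\sigma .
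\end{equation}
Here $[x^n]$ extracts a coefficient, and $N$ is any integer not less than the number of parts $\ell(\sigma)$. Its choice does not matter, because increasing $N$ adds a row $(0,\dots,0,1)$. The following rules are standard.

\begin{proposition}\label{prop:rules}
For any scalars $c_1,c_2,\dots$ we have
\begin{align}
\exp\Bigl(\sum_k c_k\alpha_{-k}\Bigr)\bigwedge_j\phi_j
&=\bigwedge_j\Bigl(e^{\sum_k c_kx^k}\phi_j\Bigr),\label{eq:mult}\\
e^{\F}\bigwedge_j\phi_j
&=\bigwedge_j\Bigl(e^{f(D)-f(-j)}\phi_j\Bigr).\label{eq:diag}
\end{align}
\end{proposition}

\begin{proof}
We have $\ell(\sigma)>N$ exactly when $v_\sigma$ omits some $x^n$ with $n\leq-N$. Raising an exponent that is at most $-N$ creates such a gap, and raising a larger exponent cannot fill one. Hence, modulo these $v_\sigma$, the operator $\alpha_{-k}$ acts on the first $N$ factors only. On a finite wedge product, the exponential of a Leibniz action is the exponential applied to each factor. As $N$ is arbitrary, \eqref{eq:mult} follows.

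On the right of~\eqref{eq:diag}, row $i$ of the determinant in~\eqref{eq:minors} is multiplied by $e^{f(\sigma_{i+1}-i)}$ and column $j$ by $e^{-f(-j)}$. This agrees with~\eqref{eq:F}.
\end{proof}

\section{$q$-Double $r$-spin Hurwitz numbers}\label{sec:main}

\begin{definition}
The partition function is
\begin{equation}\label{eq:Z}
Z(\pp;\lambda)=\langle\pp|\,\Omega,
\qquad
\Omega=e^{\F}e^{\alpha_{-q}/(q\lambda)}|0\rangle .
\end{equation}
The connected Hurwitz numbers are the coefficients in
\[
\log Z(\pp;\lambda)=\sum_{m,\mu}
\frac{h^{r,q}_{g,\mu}}{m!\,|\mathrm{Aut}\,\mu|}\,
\lambda^{2g-2+\ell(\mu)}\,p_{\mu_1}\cdots p_{\mu_{\ell(\mu)}} ,
\]
where $m\geq0$, $\mu$ is a non-empty partition of size divisible by $q$, and $g$ is determined by $2g-2+\ell(\mu)=rm-|\mu|/q$. Thus $F_{0,1}(\pp)$ is the coefficient of $\lambda^{-1}$ in the part of $\log Z$ that is linear in $\pp$.
\end{definition}

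Formula~\eqref{eq:Z} is the vacuum expectation value of~\cite[Section~5]{MSS}. There the factor $\lambda^{-|\mu|/q}$ is attached to the $p_k$ instead of $\alpha_{-q}$, and the symmetry factor $|\mathrm{Aut}\,\mu|$ is not displayed. The geometric interpretation~\cite{OP,SSZ} shows that only integers $g\geq0$ contribute, but we make no use of this.

\subsection{The eigenvalue equation}

Applying Proposition~\ref{prop:rules} to $|0\rangle=\bigwedge_jx^{-j}$ gives
\begin{equation}\label{eq:phi}
\Omega=\bigwedge_j\phi_j,
\qquad
\phi_j=e^{f(D)-f(-j)}\Bigl(x^{-j}e^{x^q/(q\lambda)}\Bigr).
\end{equation}
The series in parentheses is an eigenvector of $\hat y-x^q$ with eigenvalue $-j\lambda$, and $\hat y$ commutes with $f(D)$. Therefore
\begin{equation}\label{eq:eigen}
(\hat y-\A)\,\phi_j=-j\lambda\,\phi_j,
\qquad\text{where } \A=e^{f(D)}x^qe^{-f(D)} .
\end{equation}
The operator $\A$ sends $x^n$ to $e^{f(n+q)-f(n)}x^{n+q}$. Factoring the difference of two $(r+1)$-st powers, we get $\A=x^qe^{Q(\hat y)}$ with
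\begin{equation}\label{eq:Q}
Q(u)=\frac{q}{r+1}\sum_{i=0}^r
\Bigl(u+q\lambda-\frac\lambda2\Bigr)^{i}\Bigl(u-\frac\lambda2\Bigr)^{r-i}.
\end{equation}
This is a polynomial in $u$ and $\lambda$ that equals $qu^r$ at $\lambda=0$.

\subsection{Spectral curve from $(0,1)$ geometry}

By the implicit function theorem, \eqref{eq:curve} has a unique solution $y=y(x)$ that is holomorphic near $x=0$ and vanishes there. Define $S=\sum_{k\geq1}a_kx^k$ by $DS=y$, and put
\[
\chi_j=e^{-S/\lambda}\phi_j\in x^{-j}(1+xK[[x]]).
\]

\begin{proposition}\label{prop:regular}
No $\chi_j$ contains a negative power of $\lambda$.
\end{proposition}

\begin{proof}
Since $e^{-S/\lambda}\,\hat y\,e^{S/\lambda}=\lambda D+y$, equation~\eqref{eq:eigen} becomes
\begin{equation}\label{eq:conj}
\bigl(\lambda D+y-x^qe^{Q(\lambda D+y)}\bigr)\chi_j=-j\lambda\,\chi_j .
\end{equation}
We may conjugate the exponential series term by term because, in the basis $x^n$, it converges $\lambda$-adically in each matrix entry, and all the matrices involved are triangular.

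Each power of $Q(\lambda D+y)$ has matrix entries in $\C[\lambda]$. So $x^qe^{Q(\lambda D+y)}$ has entries in $\C[[\lambda]]$, and at $\lambda=0$ it is multiplication by $x^qe^{qy^r}=y$. Write it as $y+\lambda B$; then $B$ has entries in $\C[[\lambda]]$ and strictly raises the degree in $x$. The two terms $y$ in~\eqref{eq:conj} cancel, and division by $\lambda$ leaves
\[
(D+j)\chi_j=B\chi_j .
\]
If $\chi_j=\sum_{n\geq0}b_nx^{n-j}$, this expresses $nb_n$ as a $\C[[\lambda]]$-linear combination of $b_0,\dots,b_{n-1}$. As $b_0=1$, every $b_n$ lies in $\C[[\lambda]]$.
\end{proof}

\begin{theorem}\label{thm:spectral}
The series $\log Z(\pp;\lambda)-\lambda^{-1}\sum_ka_kp_k$ contains no negative power of $\lambda$. Consequently $F_{0,1}(x)=S(x)$ and $\mathrm{d}F_{0,1}=y\,\mathrm{d}x/x$, so the spectral curve is~\eqref{eq:curve}, that is, $x=y^{1/q}e^{-y^r}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:mult} and~\eqref{eq:heis},
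\[
Z(\pp;\lambda)=\langle\pp|\bigwedge_j\bigl(e^{S/\lambda}\chi_j\bigr)
=\exp\Bigl(\frac1\lambda\sum_ka_kp_k\Bigr)\cdot\langle\pp|\bigwedge_j\chi_j .
\]
By Proposition~\ref{prop:regular} the last factor lies in $\C[[\lambda,\pp]]$. It equals $1$ at $\pp=0$, so its logarithm lies there too.
\end{proof}

\subsection{Principal specialization}

At $p_k=t^k$, the covector $\langle\pp|$ is adjoint to the following vector, which we compute by~\eqref{eq:mult}:
\[
\exp\Bigl(\sum_k\frac{t^k\alpha_{-k}}{k}\Bigr)|0\rangle
=\frac{1}{1-tx}\wedge\frac{x^{-1}}{1-tx}\wedge\frac{x^{-2}}{1-tx}\wedge\cdots .
\]
Subtract from each factor after the first $t$ times its original predecessor. This changes none of the determinants in~\eqref{eq:minors}, and it yields
\[
\frac{1}{1-tx}\wedge x^{-1}\wedge x^{-2}\wedge\cdots=\sum_{d\geq0}t^d\,v_{(d)} .
\]
The coefficient of $v_{(d)}$ in $\Omega$ is $[x^d]\phi_0$, by~\eqref{eq:minors} with $N=1$. Hence
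\begin{equation}\label{eq:principal}
Z(x;\lambda)=\phi_0(x).
\end{equation}

\subsection{Quantization}

It remains to recognize $\hat y-\A$ in Table~\ref{tab:quantum}. The rule $\hat y\,\hat x^a=\hat x^a(\hat y+a\lambda)$ gives $\hat x^{-q}\hat y^i\hat x^q=(\hat y+q\lambda)^i$. It also shows that moving $\hat x^{-1/2}$ to the left replaces $\hat y$ by $\hat y-\lambda/2$. Comparing with~\eqref{eq:Q}, we find
\begin{equation}\label{eq:ordering}
\hat x^{q+1/2}\exp\Bigl(\frac{q}{r+1}\sum_{i=0}^r\hat x^{-q}\hat y^i\hat x^q\hat y^{r-i}\Bigr)\hat x^{-1/2}
=x^qe^{Q(\hat y)}=\A .
\end{equation}

\begin{theorem}\label{thm:quantum}
The operator in the last row of Table~\ref{tab:quantum} annihilates $Z(x;\lambda)$. Its dequantization is the equation of the spectral curve.
\end{theorem}

\begin{proof}
By~\eqref{eq:principal} and~\eqref{eq:ordering}, the first claim is the case $j=0$ of~\eqref{eq:eigen}. Replacing $\hat x$ and $\hat y$ by commuting variables turns the operator into $y-x^qe^{qy^r}$, which defines the curve of Theorem~\ref{thm:spectral}.
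\end{proof}

\section{The $q$-double and $r$-spin cases}\label{sec:special}

Setting $q=1$ in Theorems~\ref{thm:spectral} and~\ref{thm:quantum} gives the second row of each table as printed. Setting $r=1$ gives the first row of Table~\ref{tab:spectral}, and $Q(u)=qu+q(q-1)\lambda/2$. Since $e^{a\hat y}\hat xe^{-a\hat y}=e^{a\lambda}\hat x$, in this case
\[
\A=\bigl(e^{\frac{q-1}{2}\lambda}\,\hat x\bigr)^qe^{q\hat y}
=\bigl(e^{\frac{q-1}{2}\hat y}\,\hat x\,e^{-\frac{q-1}{2}\hat y}\bigr)^qe^{q\hat y},
\]
which gives the first row of Table~\ref{tab:quantum}. All entries of both tables are now proved.

\begin{remark}
The two explicit series on which the proof in~\cite{MSS} rests can be recovered afterwards. Expanding $\phi_0$ in~\eqref{eq:phi}, and applying Lagrange inversion to~\eqref{eq:curve}, one obtains
\[
Z(x;\lambda)=\sum_{n\geq0}\frac{e^{f(qn)-f(0)}}{(q\lambda)^n\,n!}\,x^{qn},
\qquad
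F_{0,1}(x)=q\sum_{n\geq0}\frac{\bigl(q(rn+1)\bigr)^{n-2}}{n!}\,x^{q(rn+1)} .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale} A.~Alexandrov, \emph{Enumerative geometry, tau-functions and Heisenberg--Virasoro algebra}, arXiv:1404.3402.

\bibitem{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard, J.~Harnad, \emph{Fermionic approach to weighted Hurwitz numbers and topological recursion}, arXiv:1706.00958.

\bibitem{ALS} A.~Alexandrov, D.~Lewanski, S.~Shadrin, \emph{Ramifications of Hurwitz theory, KP integrability and quantum curves}, arXiv:1512.07026.

\bibitem{DK} N.~Do, M.~Karev, \emph{Towards the topological recursion for double Hurwitz numbers}, arXiv:1811.05107.

\bibitem{DMSS} O.~Dumitrescu, M.~Mulase, B.~Safnuk, A.~Sorkin, \emph{The spectral curve of the Eynard--Orantin recursion via the Laplace transform}, arXiv:1202.1159.

\bibitem{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, \emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, arXiv:1905.04524.

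\bibitem{HK} M.~A.~Hahn, R.~Kramer, \emph{Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers}, arXiv:2603.06094.

\bibitem{KR} V.~G.~Kac, A.~K.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem{KLPS} R.~Kramer, D.~Lewanski, A.~Popolitov, S.~Shadrin, \emph{Towards an orbifold generalization of Zvonkine's $r$-ELSV formula}, arXiv:1703.06725.

\bibitem{MSS} M.~Mulase, S.~Shadrin, L.~Spitz, \emph{The spectral curve and the Schr\"odinger equation of double Hurwitz numbers and higher spin structures}, Commun. Number Theory Phys. \textbf{7} (2013), no.~1; arXiv:1301.5580.

\bibitem{OP} A.~Okounkov, R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. \textbf{163} (2006), 517--560.

\bibitem{SW} G.~Segal, G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

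\bibitem{SSZ} S.~Shadrin, L.~Spitz, D.~Zvonkine, \emph{On double Hurwitz numbers with completed cycles}, J. Lond. Math. Soc. \textbf{86} (2012), 407--432.

\bibitem{Tak} K.~Takasaki, \emph{Generalized string equations for double Hurwitz numbers}, arXiv:1012.5554.

\bibitem{TT} K.~Takasaki, T.~Takebe, \emph{Integrable hierarchies and dispersionless limit}, arXiv:hep-th/9405096.

\bibitem{Zhou} J.~Zhou, \emph{Quantum mirror curves for $\C^3$ and the resolved conifold}, arXiv:1207.0598.

\end{thebibliography}

\end{document}
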